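\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dm}{\,\mathrm{d}m}

\begin{document}

\title[Optimal truncation for discrete quadratic surfaces]
{The optimal truncation in restriction estimates for discrete quadratic surfaces}
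\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Henriot and Hughes showed that the extension operator of an indefinite
integral quadratic form in $d$ variables obeys the scale-invariant $L^p$ bound
for all $p > 2(d+2)/d$, once its values below $CN^{d/4}$ are discarded.
We determine the lowest possible truncation level up to a constant factor,
for every form and all such $p$ with at most one exception.
The answer depends on the Witt index of the form over $\Q$.
We also prove a weak-type estimate without loss at the endpoint $p = 2(d+2)/d$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $R$ be a non-degenerate quadratic form in $d \geq 1$ variables
with integer coefficients. This paper concerns the large values of the
extension operator of the surface $\{ (R(n),n) : n \in [-N,N]^d \cap \Z^d \}$,
that is, of the sums
\begin{align*}
	F_a(\alpha,\theta) = \sum_{n \in \Z^d} a(n) e( \alpha R(n) + \theta \cdot n )
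	\qquad (\alpha \in \T,\ \theta \in \T^d).
\end{align*}
We call $a : \Z^d \to \C$ \emph{admissible} when it is supported on $[-N,N]^d$
and $\|a\|_2 = 1$, and we write $p_m = \frac{2(m+2)}{m}$.
The constant sequence shows that $\int |F_a|^p \dm$ can be as large as
$N^{\frac{dp}{2} - (d+2)}$. Sequences supported on a rational subspace where $R$
vanishes may give a larger integral, but they do so at a low height.
One is therefore led to ask for which levels $\Lambda$ the truncated estimate
\begin{align}
\label{eq:trunc}
	\int_{|F_a| \geq \Lambda} |F_a|^p \dm \lesssim N^{\frac{dp}{2} - (d+2)}
\end{align}
holds uniformly over admissible sequences.

\begin{theorem}[Bourgain--Demeter~\cite{BD17}, Henriot--Hughes~\cite{HH}]
\label{thm:known}
Let $R$ be indefinite, and let $s$ be the smaller of its numbers of positive and
negative eigenvalues. Then~\eqref{eq:trunc} holds with $\Lambda = 0$ when $p > p_{d-s}$,
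and with $\Lambda = CN^{d/4}$ when $p > p_d$.
\end{theorem}

The second assertion is the main theorem of~\cite{HH}. It is proved by
the circle method, following Bourgain~\cite{B93}.
The later work known to us on indefinite forms deals with complete integrals.
Liu and Zheng removed the $N^\eps$ losses of~\cite{BD17} for the hyperbolic
equation on $\T^3$~\cite{LZ1} and in balanced signature~\cite{LZ2}, and
Liang, Shen and Wang~\cite{LSW} found the sharp $L^4$ bound for
diagonal binary forms.
For sums of $d$ squares, the $N^\eps$ loss of~\cite{BD15} at $p = p_d$
has been reduced to the optimal power of $\log N$ by Herr and Kwak~\cite{HK} ($d = 2$),
by Deng, Fan, Guo, Guo and Luo~\cite{DFGGL} ($d = 1$) and by Wei~\cite{Wei} (all $d$).

Our main result identifies the correct level in~\eqref{eq:trunc}.
Let $r$ be the \emph{Witt index} of $R$ over $\Q$, the largest dimension of a subspace
of $\Q^d$ on which $R$ vanishes, and put $k = d - 2r$.
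We have $r \leq s$, and $R$ is equivalent over $\Q$ to a form
\begin{align}
\label{eq:witt}
	R_0(x,y,z) = x \cdot y + Q(z)
	\qquad (x,y \in \Z^r,\ z \in \Z^k),
\end{align}
where $Q$ is diagonal, has integer coefficients and is anisotropic over $\Q$.

\begin{theorem}
\label{thm:main}
There exists $C > 0$, depending only on $R$, such that the following holds
for large $N$.
\begin{enumerate}
\item[(i)] Suppose that $p_d < p < p_{d-r}$, and let
\begin{align*}
	\gamma = \frac{4(d-r) - dk(p-2)}{8 - 2k(p-2)}.
\end{align*}
Then~\eqref{eq:trunc} holds with $\Lambda = CN^\gamma$,
and it fails for every choice $\Lambda = o(N^\gamma)$.
\item[(ii)] If $p > p_{d-r}$, then~\eqref{eq:trunc} holds with $\Lambda = 0$.
If $p = p_{d-r}$ and $r \geq 1$, it holds with $\Lambda = CN^{r/2} (\log N)^{k/2}$.
\item[(iii)] At the endpoint $p = p_d$, every admissible $a$ satisfies
\begin{align*}
	| \{ |F_a| \geq \lambda \} | \lesssim \lambda^{-p_d}
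	\qquad \text{for $\lambda \geq CN^{d/4}$},
\end{align*}
and $\sup_a \int_{|F_a| \geq CN^{d/4}} |F_a|^{p_d} \dm \asymp \log N$.
\end{enumerate}
\end{theorem}

If $k \geq 1$, the exponent $\gamma$ decreases strictly from $d/4$ to $r/2$
as $p$ goes from $p_d$ to $p_{d-r}$. Thus the level $N^{d/4}$ of
Theorem~\ref{thm:known} can be lowered by a power of $N$ at every $p > p_d$,
unless $R$ is split over $\Q$.
For $n_1^2 + n_2^2 - n_3^2$ we obtain $\gamma = \frac{14 - 3p}{12 - 2p}$
in the range $\frac{10}{3} < p < 4$.
The form $n_1^2 + n_2^2 - 3n_3^2$ has the same signature but $r = 0$,
and it needs no truncation at all in that range.

Theorem~\ref{thm:main} is a consequence of two-sided bounds for the tail function
\begin{align*}
	\mu_R(N,\lambda) = \sup_{a \text{ admissible}} \int_{|F_a| \geq \lambda} |F_a|^2 \dm .
\end{align*}

\begin{theorem}
\label{thm:level}
There exist $C, c > 0$, depending only on $R$, such that the following holds for large $N$.
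\begin{enumerate}
\item[(i)] If $CN^{d/4} \leq \lambda \leq cN^{d/2}$, then
$\mu_R(N,\lambda) \asymp \lambda^{-4/d}$.
\item[(ii)] If $k \geq 1$ and $\lambda = N^{r/2} H^{k/4} \leq CN^{d/4}$ with $H \geq 1$, then
\begin{align*}
	H^{-1} \lesssim \mu_R(N,\lambda) \lesssim H^{-1} + H^{-2} (\log N)^2.
\end{align*}
\item[(iii)] If $0 < \lambda \leq cN^{r/2}$, then $\mu_R(N,\lambda) \asymp 1$.
\end{enumerate}
\end{theorem}

We do not use major and minor arcs. Part (i) follows by restricting $F_a$ to the
cosets of a finite subgroup of the torus and applying the Tomas--Stein argument over
finite fields~\cite{MT}. Wei~\cite{Wei} uses this device for sums of squares,
and Section~\ref{sec:cosets} is essentially an adaptation of that paper.

The substance of Theorem~\ref{thm:level} is part (ii), which lies below the
square-root barrier of the Tomas--Stein argument. It has two new ingredients.
In Section~\ref{sec:planes} an incidence argument shows that the hyperbolic part
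$x \cdot y$ of~\eqref{eq:witt} merely multiplies heights by $N^{r/2}$, outside of a
mass $O(1/N)$. In Section~\ref{sec:aniso} we prove a restriction estimate without loss,
at some exponent above $2$, for forms which are anisotropic over an $\ell$-adic field.
The analogous estimate for sums of squares is due to Yang, and we quote it as
Theorem~\ref{thm:yang}. It is the only recent result that we use without proof, and
it is needed only when $Q$ is isotropic over every $\Q_\ell$,
which forces $Q$ to be definite and $k \geq 4$.

Two points are left unsettled. The bounds of Theorem~\ref{thm:level}(ii) match only for
$H \gtrsim (\log N)^2$ or $H \lesssim 1$, and for this reason we do not determine the
optimal level at the single exponent $p = p_{d-r}$ when $r, k \geq 1$.
By Proposition~\ref{thm:transfer}, the term $H^{-2} (\log N)^2$ can be dropped
as soon as $Q$ satisfies a uniform weak-type estimate at $p_k$.
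For $k = 1$ this is the main theorem of~\cite{DFGGL}.

\section{Notation}
\label{sec:notat}

We write $e(x) = e^{2\pi i x}$, and $\mathrm{d}m$ for the Haar probability measure on a torus.
Integrals with no other indication are taken against this measure.
The frequencies of a function of $(\alpha,\theta)$ are denoted by $(\tau,\xi)$,
and we call $\xi$ a \emph{spatial frequency}.
The letter $\ell$ always denotes a prime, and $N \geq 2$ is an integer.
Implicit constants may depend on the quadratic form and on $p$, but not on $N$ or $a$.

The bilinear form attached to $R$ is $B(n,n') = R(n+n') - R(n) - R(n')$.
We use the same letter for its matrix, which is integral and non-singular.
If $q$ is coprime to $b \det B$, then squaring and differencing gives
\begin{align}
\label{eq:gauss}
	\bigg| \sum_{n \bmod q} e\Big( \frac{b R(n) + w \cdot n}{q} \Big) \bigg| = q^{d/2}
	\qquad (w \in \Z^d).
\end{align}

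\section{Cosets of prime exponent}
\label{sec:cosets}

Let $\Gamma_\ell = (\ell^{-1}\Z/\Z)^{d+1} \subset \T^{d+1}$.
For sums of squares, the next lemma is contained in
\cite[Lemma~2.2 and Proposition~3.4]{Wei}.

\begin{lemma}
\label{thm:finite}
Suppose that $\ell \nmid \det B$. Let $G$ be a trigonometric polynomial on $\T^{d+1}$
whose frequencies satisfy $\tau \equiv R(\xi) \bmod \ell$, and suppose that the
mean of $|G|^2$ on every coset of $\Gamma_\ell$ is at most $A^2$. Then
\begin{align*}
	\int_{|G| \geq 2A\ell^{d/4}} |G|^2 \dm \leq \frac{2A^2}{\ell}.
\end{align*}
\end{lemma}

\begin{proof}
It suffices to prove the bound on each coset, which we identify with $\F_\ell^{d+1}$
endowed with its probability measure. There we have
\begin{align*}
	G(b,w) = \sum_{n \in \F_\ell^d} c(n) e\Big( \frac{bR(n) + w \cdot n}{\ell} \Big),
	\qquad \sum_n |c(n)|^2 \leq A^2.
\end{align*}
Let $\Psi$ be the same sum with $c \equiv 1$. Then $\Psi(0,w) = \ell^d 1_{w=0}$,
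and $|\Psi(b,w)| = \ell^{d/2}$ for $b \neq 0$ by~\eqref{eq:gauss}.
Put $\lambda = 2A\ell^{d/4}$, $f = G 1_{|G| \geq \lambda}$ and $I = \|f\|_2^2$,
so that $\|f\|_1 \leq I/\lambda$. By Cauchy--Schwarz,
\begin{align*}
	I^2 = |\langle G, f \rangle|^2
	\leq A^2 \langle f \ast \Psi, f \rangle
	\leq A^2 \Big( \frac{I}{\ell} + \ell^{d/2} \|f\|_1^2 \Big)
	\leq \frac{A^2 I}{\ell} + \frac{I^2}{4}.
\end{align*}
Hence $I \leq 2A^2/\ell$.
\end{proof}

\begin{proposition}
\label{thm:high}
There exists $C > 0$ such that $\mu_R(N,\lambda) \lesssim \lambda^{-4/d}$
for $\lambda \geq CN^{d/4}$.
\end{proposition}

\begin{proof}
Let $X = (\lambda/2)^{4/d}$ and pick a prime $\ell \in (X/2,X]$.
For $C$ large we have $\ell > \max(2N,|\det B|)$. The points of $[-N,N]^d \cap \Z^d$
are then distinct modulo $\ell$, so that $|F_a|^2$ has mean $1$ on every coset of $\Gamma_\ell$.
Apply Lemma~\ref{thm:finite} with $G = F_a$ and $A = 1$.
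\end{proof}

Smaller primes become available when the $L^1$ and $L^2$ norms of $F_a$ are comparable.
The following statement and its proof are those of \cite[Theorem~1.3]{Wei},
written for a general form.

\begin{proposition}
\label{thm:wei}
Suppose that $\|b\|_2 \leq A \|F_b\|_1$ for every finitely supported $b : \Z^d \to \C$.
Then, for every $H > 0$,
\begin{align*}
	\mu_R(N,H^{d/4}) \lesssim_A H^{-1} + H^{-2} (\log N)^2.
\end{align*}
\end{proposition}

\begin{proof}
Since $\mu_R \leq 1$, we may assume that $H$ is large in terms of $A$ and $R$.
Let $a$ be admissible. The functional $F_b \mapsto \sum_n b(n) \overline{a(n)}$
has norm at most $A$ on a subspace of $L^1$. By the Hahn--Banach theorem there is a function $G$
with $\|G\|_\infty \leq A$ and $\wh{G}(R(n),n) = a(n)$ for all $n \in \Z^d$.
After convolving with de la Vall\'ee Poussin kernels, we may assume instead that
$\|G\|_\infty \leq A' = 3^{d+1} A$ and that the frequencies of $G$ satisfy
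$|\tau| \lesssim N^2$ and $|\xi| \lesssim N$.

Let $X = (4A')^{-4/d} H$. For a prime $\ell \in (X/2,X]$, let $G_\ell$ be the part
of $G$ with frequencies $\tau \equiv R(\xi) \bmod \ell$.
On each coset of $\Gamma_\ell$ it is an orthogonal projection of $G$,
so Lemma~\ref{thm:finite} applies with the constant $A'$.
Thus $G_\ell$ is the sum of a function bounded by $\frac12 H^{d/4}$ and a function of
$L^2$ norm $O_A(H^{-1/2})$. The same is true of the average $\wt{G}$ of the $G_\ell$
over these primes.

A non-zero integer of size $O(N^2)$ is divisible by $O(\log N / \log X)$ of the
$\asymp X/\log X$ primes under consideration. By Parseval's identity,
$\| \wt{G} - F_a \|_2 \lesssim_A H^{-1} \log N$. Therefore $F_a = F' + F''$ with
$|F'| \leq \frac12 H^{d/4}$ and $\|F''\|_2 \lesssim_A H^{-1/2} + H^{-1} \log N$.
It remains to note that $|F_a| \leq 2|F''|$ wherever $|F_a| \geq H^{d/4}$.
\end{proof}

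\section{Removing hyperbolic planes}
\label{sec:planes}

In this section we compare the tail function of $R_0(x,y,z) = x \cdot y + Q(z)$ with
that of $Q$. The geometric input is the two-slice bound familiar from the Kakeya problem:
two points lie on at most one line.

\begin{proposition}
\label{thm:transfer}
Suppose that $r, k \geq 1$. For every $\lambda > 0$ we have
\begin{align}
	\label{eq:transferup}
	\mu_{R_0}\big( N, 2(4N)^{r/2} \lambda \big) &\leq 8 \mu_Q(N,\lambda) + 4 N^{-1},
	\\
	\label{eq:transferdown}
	\mu_{R_0}\big( N, \tfrac12 N^{r/2} \lambda \big) &\gtrsim \mu_Q(N,\lambda).
\end{align}
\end{proposition}

\begin{proof}
Write $\theta = (u,v,w) \in \T^r \times \T^r \times \T^k$.
For~\eqref{eq:transferdown}, take
$a(x,y,z) = N^{-r/2} 1_{[1,N]^r}(x) 1_{y=0} b(z)$ with $b$ admissible.
Then $|F_a| \geq \frac12 N^{r/2} |F_b(\alpha,w)|$ for $|u| \leq c/N$,
where $F_b$ is formed with $Q$, and the bound follows.

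We turn to~\eqref{eq:transferup}. Given an admissible $a$, define
\begin{align*}
	G_y(\alpha,u,w) &= \sum_{x,z} a(x,y,z) e( \alpha Q(z) + u \cdot x + w \cdot z ),
	\\
	m_y(u) &= \sum_z \Big| \sum_x a(x,y,z) e(u \cdot x) \Big|^2
\end{align*}
for $y \in [-N,N]^r \cap \Z^r$, so that
\begin{align}
\label{eq:slices}
	F_a(\alpha,u,v,w) = \sum_y e(v \cdot y) G_y(\alpha, u + \alpha y, w).
\end{align}
We have $\int |G_y(\alpha,u,w)|^2 \dd w = m_y(u)$ for every $\alpha$,
and $\sum_y \int m_y = 1$. Let
\begin{align*}
	\Lambda = 2(4N)^{r/2} \lambda, \quad
	f = F_a 1_{|F_a| \geq \Lambda}, \quad
	I = \|f\|_2^2, \quad
	h(\alpha,u) = \iint |f(\alpha,u,v,w)| \dd v \dd w,
\end{align*}
and note that $\int h \leq I/\Lambda$.

Fix a prime $\ell \in (2N,4N]$. For each pair $(y,u)$ and each coset of $\ell^{-1}\Z/\Z$
in $\T$, we \emph{mark} one point $\alpha$ of the coset at which $h(\alpha,u - \alpha y)$
is largest, namely the first such point in $[0,1)$.
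We split $G_y = G_y^1 + G_y^2 + G_y^3$ by restricting to three sets.
The first consists of the $(\alpha,u,w)$ such that $\alpha$ is marked for $(y,u)$.
The second consists of the other points where $|G_y| \geq \lambda m_y(u)^{1/2}$,
and the third is what remains.
Inserting this into~\eqref{eq:slices} gives $F_a = F^1 + F^2 + F^3$, and
$\|F^i\|_2^2 = \sum_y \|G_y^i\|_2^2$ by orthogonality in $v$.
For fixed $(y,u)$, the marked points form a set of measure $1/\ell$, and
$G_y(\cdot,u,\cdot)$ is the extension for $Q$ of a sequence of norm $m_y(u)^{1/2}$. Hence
\begin{align}
\label{eq:F1F2}
	\|F^1\|_2^2 = \ell^{-1}, \qquad \|F^2\|_2^2 \leq \mu_Q(N,\lambda).
\end{align}

For the third piece, the triangle inequality and a translation in $u$ give
$|\langle F^3, f \rangle| \leq \lambda J$, where
\begin{align*}
	J = \sum_y \iint m_y(u)^{1/2} \, h(\alpha, u - \alpha y) \,
	1_{\alpha \text{ unmarked for } (y,u)} \dd\alpha \dd u.
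\end{align*}
We claim that $J \leq \ell^{r/2} \int h$.
Substitute $\alpha = \alpha_0 + b/\ell$ and $u = u_0 + \alpha_0 y + c/\ell$,
and average over $b \in \F_\ell$ and $c \in \F_\ell^r$. Writing
\begin{align*}
	\wt{h}(b,c) = h(\alpha_0 + b/\ell, u_0 + c/\ell), \qquad
	\wt{m}(y,c) = m_y(u_0 + \alpha_0 y + c/\ell),
\end{align*}
we find that
\begin{align}
\label{eq:Jcoset}
	J = \iint \ell^{-r-1} \sum_{y,c} \wt{m}(y,c)^{1/2}
	\sum_{b \neq b^*} \wt{h}(b, c - by) \dd\alpha_0 \dd u_0,
\end{align}
where $b^* = b^*(\alpha_0,u_0,y,c)$ maximizes $\wt{h}(b,c - by)$.
Since $\ell > 2N$, Parseval's identity on $\F_\ell^r$ gives $\sum_{y,c} \wt{m}(y,c) = \ell^r$.
When the sum over $b \neq b^*$ is squared, each diagonal term $\wt{h}(b,c-by)^2$ is
at most $\wt{h}(b,c-by) \wt{h}(b^*,c-b^*y)$. Therefore
\begin{align*}
	\sum_{y,c} \Big( \sum_{b \neq b^*} \wt{h}(b, c - by) \Big)^2
	\leq \sum_{b \neq b'} \sum_{y,c} \wt{h}(b, c - by) \wt{h}(b', c - b'y)
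	\leq \Big( \sum_{b,c} \wt{h}(b,c) \Big)^2,
\end{align*}
because for $b \neq b'$ the pair $(c - by, c - b'y)$ determines $c$ and $y \bmod \ell$,
hence $y$. The claim follows from Cauchy--Schwarz in~\eqref{eq:Jcoset}.

We have shown that
$|\langle F^3, f \rangle| \leq \lambda \ell^{r/2} I/\Lambda \leq I/2$.
Together with~\eqref{eq:F1F2}, this yields
\begin{align*}
	I = \langle F_a, f \rangle
	\leq \big( \ell^{-1/2} + \mu_Q(N,\lambda)^{1/2} \big) I^{1/2} + I/2,
\end{align*}
and so $I \leq 8\ell^{-1} + 8\mu_Q(N,\lambda)$.
\end{proof}

\section{Anisotropic forms}
\label{sec:aniso}

In this section $F_a$ and $B$ refer to an integral form $Q$ in $k \geq 1$ variables,
and sequences are only assumed to have finite support.

\begin{proposition}
\label{thm:ladic}
Suppose that $Q$ is anisotropic over $\Q_\ell$ for some prime $\ell$.
Then there exists $\eps > 0$ such that $\|F_a\|_{2+2\eps} \lesssim \|a\|_2$ for all $a$.
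\end{proposition}

We work on the tree of residue classes modulo powers of $\ell$, as is done for the
parabola in~\cite{GLY,DFGGL}. A large value of $|F_a|$ forces $|F_a|^2$ to oscillate
in one fixed direction $\omega$ at many $\ell$-adic scales, and we detect this with a
Riesz product. The Riesz product couples only those frequencies whose difference points
along $\omega$. By anisotropy, such frequencies also have different velocities in the
direction $\omega$, and this limits their interaction.

Call $\omega \in \Z^k$ \emph{primitive} if $\omega \notin \ell\Z^k$.
Since $\Z_\ell^k \smallsetminus \ell\Z_\ell^k$ is compact, where $\Z_\ell$ is the ring of
$\ell$-adic integers, there exists $L = \ell^\kappa$ such that
\begin{align}
\label{eq:aniso}
	B(\omega,\omega) = 2Q(\omega) \not\equiv 0 \bmod L
	\qquad \text{for every primitive $\omega$.}
\end{align}
For $q \in \{1,\ell,\ell^2,\dots\}$ and a primitive class $\omega \bmod L$, define
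\begin{align*}
	E_q f(\alpha,\theta) &= q^{-k} \sum_{b \bmod q} f\Big( \alpha, \theta + \frac{b}{q} \Big),
	\\
	P_{q,\omega} f(\alpha,\theta) &= (qL)^{-k} \sum_{b \bmod qL}
	e\Big( - \frac{\omega \cdot b}{L} \Big) f\Big( \alpha, \theta + \frac{b}{qL} \Big).
\end{align*}
These operators retain the spatial frequencies in $q\Z^k$ and in $q\omega + qL\Z^k$ respectively.
Given $a$ with $\|a\|_2 = 1$, we put $\rho = |F_a|^2$, we let $\Prob_\rho$ be the
probability measure $\rho \dm$, and we set
\begin{align*}
	z_{q,\omega} = P_{q,\omega} \rho \, / \, E_{qL} \rho,
\end{align*}
with $0/0 = 0$. Then $|z_{q,\omega}| \leq 1$, the function $|z_{q,\omega}|$ is invariant under
translations of $\theta$ by $(qL)^{-1}\Z^k$, and $z_{q,\omega} = 0$ for large $q$.

\begin{lemma}
\label{thm:height}
We have $\int \rho^2 \exp\big( - \sum_{q,\omega} |z_{q,\omega}|^2 \big) \dm \leq 1$.
\end{lemma}

\begin{proof}
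Let $S_q = E_q \rho$, $v_q = \sum_\omega |z_{q,\omega}|^2$ and
$w_q = \prod_{q' \geq q} (1 + v_{q'})^{-1}$.
Since $S_q - S_{q\ell} = \sum_\omega P_{q,\omega} \rho$, orthogonality and Jensen's inequality give
\begin{align*}
	E_{qL} \big( (S_q - S_{q\ell})^2 \big) = v_q S_{qL}^2 \leq v_q E_{qL}( S_{q\ell}^2 ).
\end{align*}
Both $v_q$ and $w_q$ are invariant under $(qL)^{-1}\Z^k$, and therefore
\begin{align*}
	\int w_q S_q^2 = \int w_q \big( S_{q\ell}^2 + (S_q - S_{q\ell})^2 \big)
	\leq \int w_q (1 + v_q) S_{q\ell}^2 = \int w_{q\ell} S_{q\ell}^2.
\end{align*}
For large $q$ we have $w_q = S_q = 1$. Hence $\int w_1 \rho^2 \leq 1$, which suffices.
\end{proof}

Until the end of Lemma~\ref{thm:tail} we fix $\omega$, and we abbreviate
\begin{align*}
	\E_j = E_{L^j}, \qquad P_j = P_{L^j,\omega}, \qquad z_j = z_{L^j,\omega},
	\qquad V = \sum_{j \geq 0} |z_j|^2.
\end{align*}
Thus $\E_j$ is the conditional expectation with respect to the $\sigma$-algebra $\calF_j$
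of sets invariant under translations of $\theta$ by $L^{-j}\Z^k$.
Our martingales run in the direction of decreasing $j$.
A \emph{$j$-wave} is a measurable function $y$ such that $|y| \leq 1$ and
\begin{align*}
	y(\alpha, \theta + L^{-j-1} b) = e( \omega \cdot b / L ) \, y(\alpha,\theta)
	\qquad (b \in \Z^k).
\end{align*}
For example, $z_j$ is a $j$-wave. If $y$ is a $j$-wave, then $y$ is $\calF_j$-measurable,
$|y|$ is $\calF_{j+1}$-measurable, and
\begin{align}
\label{eq:drift}
	\E_{j+1}( \rho y ) = y \, \overline{P_j \rho} = y \, \overline{z_j} \, \E_{j+1} \rho.
\end{align}

\begin{lemma}
\label{thm:deviation}
Let $y_j$ be $j$-waves, vanishing for large $j$, with $\sum_j |y_j|^2 \leq 2K$ everywhere.
Then, for $\beta > 0$,
\begin{align*}
	\Prob_\rho \Big( \max_i \Big| \sum_{j \geq i} \Re( y_j - y_j \overline{z_j} ) \Big|
	\geq \beta K \Big) \leq 2 e^{-\beta^2 K/4}.
\end{align*}
\end{lemma}

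\begin{proof}
Let $X_j = \Re( y_j - y_j \overline{z_j} )$. Under $\Prob_\rho$, and conditionally on
$\calF_{j+1}$, this variable has mean zero by~\eqref{eq:drift} and lies in an interval
of length $2|y_j|$. By Hoeffding's lemma,
$\exp\big( \pm \frac{\beta}{2} \sum_{j \geq i} X_j - \frac{\beta^2}{8} \sum_{j \geq i} |y_j|^2 \big)$
are two positive supermartingales starting from $1$.
On the event in question, one of them reaches $e^{\beta^2 K/4}$.
We conclude by the maximal inequality.
\end{proof}

For $K \geq 1$, the \emph{Riesz product of $\rho$ of length $K$} is defined by
\begin{align}
\label{eq:riesz}
	y_j = z_j 1_{\sum_{i > j} |z_i|^2 < K}, \qquad
	\Pi_j = \prod_{i \geq j} \big( 1 + \tfrac12 \Re y_i \big), \qquad
	\Pi_j^* = \max_{i \geq j} \Pi_i.
\end{align}
These $y_j$ are $j$-waves, and they satisfy $y_j \overline{z_j} = |y_j|^2$ and
$\min(V,K) \leq \sum_j |y_j|^2 \leq 2K$.
We have $\log \Pi_0 \geq \frac12 \sum_j \Re y_j - \frac14 \sum_j |y_j|^2$,
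so Lemma~\ref{thm:deviation} with $\beta = \frac14$ shows that
\begin{align}
\label{eq:detect}
	\Prob_\rho \big( V \geq K, \ \Pi_0 < e^{K/8} \big) \leq 2 e^{-K/64}.
\end{align}

A \emph{node of depth $i$} is a residue class $u$ of $\Z^k$ modulo $L^i$.
We use the same letter for a fixed representative. The \emph{children} of $u$ are the
classes modulo $L^{i+1}$ that it contains. We sort them into \emph{layers}:
two children $u', u''$ are in the same layer when
\begin{align*}
	B\big( \omega, L^{-i}(u' - u'') \big) \equiv 0 \bmod L.
\end{align*}
Suppose that $u$ has depth $i \leq j$. If $n \in u$ and $\xi \in L^j\Z^k$, then
$Q(n+\xi) - Q(n) \equiv B(u,\xi) \bmod L^{i+j}$.
Consequently, for every sequence $b$ supported on $u$,
\begin{align}
\label{eq:transport}
	\E_j |F_b|^2 \ \text{ is invariant under translation by }\
	\sigma_{u,j} = L^{-i-j} (1, -Bu).
\end{align}
From now on we put $\delta = 2^{-16}$.

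\begin{lemma}
\label{thm:bilinear}
Let $K \geq 512$ and $X = \{ \Pi_0^* \geq e^{K/16} \}$, with $\Pi_0^*$ as in~\eqref{eq:riesz}.
Let $u', u''$ be children of one node, lying in different layers.
Then, for all sequences $a', a''$ supported on $u', u''$ respectively,
\begin{align*}
	\int_X |F_{a'} F_{a''}| \dm \leq 3 e^{-\delta K} \|a'\|_2 \|a''\|_2.
\end{align*}
\end{lemma}

\begin{proof}
Normalize $\|a'\|_2 = \|a''\|_2 = 1$, and let $\rho' = |F_{a'}|^2$ and $\rho'' = |F_{a''}|^2$.
Let $z_j'$ and $V'$ be attached to $\rho'$, let $y_j'$ and $\Pi_j'$ come from the Riesz product
of $\rho'$ of length $K' = K/512$, and put $Y = \{ \Pi_0' \geq e^{K'/8} \}$.

On $X$ we have $\sum_{j \geq i} \Re y_j \geq K/8$ for some $i$.
Where $V' < K'$ we have $\sum_j |y_j z_j'| \leq (2KK')^{1/2} = K/16$.
Applying Lemma~\ref{thm:deviation} with $\beta = \frac{1}{16}$ and then~\eqref{eq:detect},
both for $\rho'$, we get
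\begin{align}
\label{eq:XminusY}
	\Prob_{\rho'}( X \smallsetminus Y )
	\leq 2 e^{-K/1024} + 2 e^{-K'/64} \leq 4 e^{-2\delta K}.
\end{align}

Next we show that $\int \rho'' \Pi_0' = 1$.
Since $\Pi_0' = 1 + \frac12 \sum_j \Pi_{j+1}' \Re y_j'$, it is enough by~\eqref{eq:drift}
to check that
\begin{align}
\label{eq:invisible}
	\int \Pi_{j+1}' \, y_j' \, \overline{P_j \rho''} \dm = 0 \qquad (j \geq 0).
\end{align}
Let $i$ be the depth of the parent node. If $j \leq i$, then $P_j \rho'' = 0$.
If $j > i$, then $\Pi_{j+1}' y_j'$ is obtained from $\E_j \rho'$ by operations which commute
with translations, so it is invariant under $\sigma_{u',j}$ by~\eqref{eq:transport}.
Likewise $P_j \rho''$ is invariant under $\sigma_{u'',j}$. Now
$\sigma_{u',j} - \sigma_{u'',j} = (0, L^{-j-1} b)$ with $b = -L^{-i} B(u' - u'') \in \Z^k$.
Translation by $\sigma_{u',j}$ thus multiplies the integrand in~\eqref{eq:invisible} by
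$e(-\omega \cdot b/L)$, which differs from $1$ because the layers are different.
This proves~\eqref{eq:invisible}.

By Markov's inequality, $\Prob_{\rho''}(Y) \leq e^{-K'/8} \leq e^{-2\delta K}$.
The lemma follows from this and~\eqref{eq:XminusY}, by Cauchy--Schwarz on each of
the sets $Y$ and $X \smallsetminus Y$.
\end{proof}

\begin{lemma}
\label{thm:tail}
Let $0 < \eps < 1$. Suppose that $\|F_b\|_{2+2\eps}^2 \leq D \|b\|_2^2$
whenever $b$ is the restriction of $a$ to a subset of $\Z^k$. Then, for $K \geq 512$,
\begin{align*}
	\Prob_\rho( V \geq K ) \lesssim_\eps (1 + D) e^{-\delta K/3}.
\end{align*}
\end{lemma}

\begin{proof}
\emph{Step 1: a positive weight.}
We keep the notation~\eqref{eq:riesz}. Let $h_0 = \lceil K/8 \rceil$,
$W_j = \min( \Pi_j^*, e^{h_0} )$ and $W = W_0$. For an integer $0 \leq h \leq h_0$, the function
\begin{align*}
	\Pi^{(h)} = 1 + \tfrac12 \sum_j 1_{\Pi_{j+1}^* < e^h} \, \Pi_{j+1} \Re y_j
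\end{align*}
is the final value of the martingale $(\Pi_j)$, stopped when it first reaches $e^h$.
It is positive, and it is at least $e^h$ where $\Pi_0^* \geq e^h$.
The sum $M = \sum_{h=0}^{h_0} \Pi^{(h)}$ therefore satisfies
\begin{align}
\label{eq:weight}
	W \leq 3M, \qquad
	M = h_0 + 1 + \sum_j \Delta_j, \qquad
	|\Delta_j| \leq K W_{j+1} |y_j|,
\end{align}
where $\Delta_j$ has its spatial frequencies in $\pm L^j \omega + L^{j+1} \Z^k$.

For a node $u$, write $F_u = F_{a 1_u}$, $m_u = \|a 1_u\|_2^2$ and
\begin{align*}
	T(u) = \int |F_u|^2 M \dm \geq 0.
\end{align*}
We discard the nodes with $m_u = 0$. We end the tree at a depth where each node contains
a single point of the support of $a$, and we call the nodes of that depth \emph{leaves}.
For a leaf, $|F_u|$ is constant and $T(u) = (h_0 + 1) m_u \leq K m_u$.
For any other node, of depth $j$ say, a comparison of spatial frequencies gives
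\begin{align}
\label{eq:split}
	T(u) = \sum_{u'} T(u') + \sum_{u' \neq u''} \int F_{u'} \overline{F_{u''}} \Delta_j \dm,
\end{align}
where $u', u''$ run over the children of $u$. A term of the second sum vanishes unless
$u' - u'' \equiv \pm L^j \omega \bmod L^{j+1}$. In that case $u'$ and $u''$ lie in different
layers, by~\eqref{eq:aniso}. This is the only place where anisotropy is used.

\smallskip
\emph{Step 2: a stopping time.}
Define $\pi(\Z^k) = 1$ at the root, and for a child $u'$ of $u$ let
\begin{align*}
	\pi(u') = \frac{\pi(u)}{m_u} \sum_{u'' \text{ in the layer of } u'} m_{u''}.
\end{align*}
Let $\eta = e^{-\delta K/4}$ and fix a node $u_0$. Call a node $u \subset u_0$ \emph{inner}
if $\pi(u) > \eta \pi(u_0)$, and let $\calS(u_0)$ be the set of children of inner nodes
which are not themselves inner. The nodes of $\calS(u_0)$ are disjoint. We claim that
\begin{align}
\label{eq:round}
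	T(u_0) \lesssim K e^{K/8 - \delta K/2} m_{u_0} + K^3 \sum_{v \in \calS(u_0)} T(v).
\end{align}
Apply~\eqref{eq:split} at every inner node which is not a leaf. This expresses $T(u_0)$ as
the sum of $\sum_{v \in \calS(u_0)} T(v)$, of a contribution at most $K m_{u_0}$ from the
inner leaves, and of cross terms of two kinds.

Suppose first that both children $u', u''$ of $u$ are inner, and lie in different layers.
We have $|\Delta_j| \leq KW$, with $W \leq e^{K/16}$ off $X$ and $W \leq e^{h_0}$ on $X$.
By Lemma~\ref{thm:bilinear}, the cross term is $O( K e^{K/8 - \delta K} m_u )$.
At such a node $u$, two layers each carry more than a fraction $\eta$ of $m_u$, so that
$\pi$ is multiplied by at most $1 - \eta$ on passing to any child.
A given point of $\Z^k$ thus lies in at most $1 + \eta^{-1} \log(1/\eta) \leq 2\eta^{-2}$ such
nodes. Since each node has at most $L^k$ children, the cross terms of this kind total
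\begin{align*}
	O( K e^{K/8 - \delta K} \eta^{-2} m_{u_0} ) = O( K e^{K/8 - \delta K/2} m_{u_0} ).
\end{align*}

In the remaining cross terms, at least one child belongs to $\calS(u_0)$.
The sum of $|F_{u'}|^2$ over the nodes $u' \subset u_0$ of depth $j+1$ is $\E_{j+1} |F_{u_0}|^2$.
By~\eqref{eq:weight} and Cauchy--Schwarz, these terms contribute
\begin{align*}
	\lesssim K \Big( \sum_j \int \E_{j+1}\big( |F_{u_0}|^2 \big) W_{j+1} |y_j|^2 \Big)^{1/2}
	\Big( \sum_{v \in \calS(u_0)} \int |F_v|^2 W \Big)^{1/2}.
\end{align*}
As $W_{j+1} |y_j|^2$ is $\calF_{j+1}$-measurable, we may drop $\E_{j+1}$, and then
$\sum_j W_{j+1} |y_j|^2 \leq 2KW \leq 6KM$. The contribution is therefore at most
\begin{align*}
	O(K^{3/2}) \, T(u_0)^{1/2} \Big( \sum_{v \in \calS(u_0)} T(v) \Big)^{1/2}
	\leq \tfrac12 T(u_0) + O(K^3) \sum_{v \in \calS(u_0)} T(v).
\end{align*}
This proves~\eqref{eq:round}.

Let $t = 1 + 1/\eps$ be the exponent dual to $1 + \eps$, and let $g = \lceil 4t \rceil$.
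Iterating~\eqref{eq:round} $g$ times from the root, we obtain a family $\calP$ of disjoint
nodes, with $\pi(v) \leq \eta^g$ for all $v \in \calP$, such that
\begin{align}
\label{eq:rounds}
	\int \rho M \dm
	\lesssim_\eps K^{3g} \Big( e^{K/8 - \delta K/2} + \sum_{v \in \calP} T(v) \Big).
\end{align}

\smallskip
\emph{Step 3: the remaining nodes.}
Let $v$ have depth $i \leq j$, and let $A_{v,j}$ be the operator of averaging over the finite
subgroup of $\T^{k+1}$ generated by $\sigma_{v,j}$. It retains the frequencies with
\begin{align}
\label{eq:sees}
	\tau \equiv B(v,\xi) \bmod L^{i+j}.
\end{align}
We have $\int |F_v|^2 \Delta_j = 0$ for $j < i$. By~\eqref{eq:transport} it follows that
\begin{align}
\label{eq:Tv}
	T(v) = (h_0 + 1) m_v + \int |F_v|^2 M_v \dm,
	\qquad M_v = \sum_{j \geq i} A_{v,j} \Delta_j.
\end{align}
Put $Z = K^2 e^{K/8}$, so that $( \sum_j |\Delta_j|^2 )^{1/2} \lesssim Z$ everywhere.

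Fix a frequency $(\tau,\xi)$ of some $\Delta_j$. Say that a node $v$ of depth $i \leq j$
\emph{sees} it when~\eqref{eq:sees} holds. If a node sees it, so does its parent.
If two children of one node see it, then they are in the same layer, because
$\xi \equiv \pm L^j \omega \bmod L^{j+1}$. The sum of $m_{u'}/\pi(u')$ over one layer of
children of $u$ equals $m_u/\pi(u)$. By induction up the tree, the sum of $m_v/\pi(v)$
over the nodes $v \in \calP$ which see $(\tau,\xi)$ is at most $1$, and so the sum of their
masses $m_v$ is at most $\eta^g$. Parseval's identity now gives
\begin{align}
\label{eq:L2light}
	\sum_{v \in \calP} m_v \|M_v\|_2^2 \leq \eta^g \sum_j \|\Delta_j\|_2^2 \lesssim \eta^g Z^2.
\end{align}

For higher moments we use two classical facts, valid for $1 < \nu < \infty$.
Burkholder's inequality~\cite{Bu} states that
$\| \sum_j d_j \|_\nu \lesssim_\nu \| (\sum_j |d_j|^2)^{1/2} \|_\nu$ for martingale
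differences $d_j$. Stein's inequality~\cite[Chapter~IV]{St} states that
$\| (\sum_j |A_j f_j|^2)^{1/2} \|_\nu \lesssim_\nu \| (\sum_j |f_j|^2)^{1/2} \|_\nu$
when the $A_j$ are conditional expectations for a monotone sequence of $\sigma$-algebras.
The functions $A_{v,j} \Delta_j$ are martingale differences for $(\calF_j)$, and the subgroups
defining the $A_{v,j}$ increase with $j$, since $L\sigma_{v,j+1} = \sigma_{v,j}$.
Hence $\|M_v\|_{2t-2} \lesssim_\eps Z$.
By Cauchy--Schwarz, $\|M_v\|_t^{2t} \leq \|M_v\|_2^2 \|M_v\|_{2t-2}^{2t-2}$,
so that~\eqref{eq:L2light} yields
\begin{align*}
	\sum_{v \in \calP} m_v \|M_v\|_t
	\leq \Big( \sum_{v \in \calP} m_v \|M_v\|_t^{2t} \Big)^{1/(2t)}
	\lesssim_\eps \eta^{g/(2t)} Z \leq e^{-\delta K/2} Z.
\end{align*}
By hypothesis, $|F_v|^2$ has $L^{1+\eps}$ norm at most $D m_v$.
Applying H\"older's inequality in~\eqref{eq:Tv} and inserting the result into~\eqref{eq:rounds},
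we arrive at
\begin{align*}
	\int \rho M \dm \lesssim_\eps (1 + D) K^{3g+2} e^{K/8 - \delta K/2}.
\end{align*}
Where $\Pi_0 \geq e^{K/8}$ we have $3M \geq e^{K/8}$. The lemma thus follows from
Markov's inequality and~\eqref{eq:detect}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{thm:ladic}]
Let $\kappa_0 = \kappa L^k$ and $\eps = \delta/(12\kappa_0)$. Fix an integer $N_0$, and let $D$
be the supremum of $\|F_a\|_{2+2\eps}^2$ over the sequences with $\|a\|_2 = 1$ and at most
$N_0$ non-zero terms. Then $D \leq N_0$, and we must bound $D$ independently of $N_0$.

Take such a sequence. The sum $\sum_{q,\omega} |z_{q,\omega}|^2$ splits into at most
$\kappa_0$ sums $V_{i,\omega} = \sum_j |z_{\ell^i L^j,\omega}|^2$ with $0 \leq i < \kappa$.
Dilating the support of $a$ by $\ell^{\kappa - i}$ composes $\rho$ with the measure-preserving map
$(\alpha,\theta) \mapsto (\ell^{2(\kappa-i)} \alpha, \ell^{\kappa-i} \theta)$, and it turns
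$z_{\ell^i L^j,\omega}$ into $z_{L^{j+1},\omega}$. Thus the bound of Lemma~\ref{thm:tail}
holds for every $V_{i,\omega}$. By Lemma~\ref{thm:height}, for $K \geq 512$,
\begin{align*}
	\Prob_\rho( \rho \geq e^{2\kappa_0 K} )
	\leq e^{-\kappa_0 K} + \sum_{i,\omega} \Prob_\rho( V_{i,\omega} \geq K )
	\lesssim (1 + D) e^{-\delta K/3}.
\end{align*}
Since $2\kappa_0 \eps = \delta/6$, summing over integers $K$ gives
$\int \rho^{1+\eps} \lesssim 1 + D$. Taking the supremum over $a$, we obtain
$D^{1+\eps} \lesssim 1 + D$, and so $D \lesssim 1$.
\end{proof}

At the real place we rely on the following result. It is classical for $m = 1$, with $\nu = 4$.
In higher dimensions it is due to Yang, and we take it in the form in which it is quoted
and applied in \cite[Section~1.2]{Wei}, where Yang's paper is reference~[10].

\begin{theorem}[Yang]
\label{thm:yang}
For every $m \geq 1$ there exists $\nu > 2$ such that, for all finitely supported
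$a : \Z^m \to \C$,
\begin{align*}
	\Big\| \sum_n a(n) e( \alpha |n|^2 + \theta \cdot n ) \Big\|_{L^\nu(\T^{m+1})}
	\lesssim_m \|a\|_2.
\end{align*}
\end{theorem}

\begin{proposition}
\label{thm:kernel}
Let $Q$ be a diagonal integral form in $k \geq 1$ variables, anisotropic over $\Q$.
Then $\mu_Q(N,H^{k/4}) \lesssim H^{-1} + H^{-2} (\log N)^2$ for all $H > 0$.
\end{proposition}

\begin{proof}
By the Hasse--Minkowski theorem~\cite[Chapter~IV]{Se}, either $Q$ is anisotropic over some
$\Q_\ell$ or it is definite. In the second case, write each coefficient of $\pm Q$ as a sum
of four squares. This gives an injective linear map $U : \Z^k \to \Z^{4k}$ with
$|Uz|^2 = \pm Q(z)$. By Proposition~\ref{thm:ladic} in the first case, and by
Theorem~\ref{thm:yang} and Lemma~\ref{thm:change} in the second, we have
$\|F_b\|_\nu \lesssim \|b\|_2$ for some $\nu > 2$. Since $\|F_b\|_2 = \|b\|_2$,
H\"older's inequality gives $\|b\|_2 \lesssim \|F_b\|_1$, and Proposition~\ref{thm:wei} applies.
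\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:level}}
\label{sec:proofs}

Let $C \geq 1$ be as in Proposition~\ref{thm:high}.

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Part (i) follows from Proposition~\ref{thm:high} and Lemma~\ref{thm:box}.
For the other parts, \eqref{eq:compare} allows us to replace $R$ by $R_0$.
This changes $N$ and $H$ by bounded factors only.

In (ii), the condition $\lambda \leq CN^{d/4}$ means that $H \lesssim N$, because
$d/4 = r/2 + k/4$. If $r = 0$, the upper bound is Proposition~\ref{thm:kernel}.
If $r \geq 1$, that proposition and~\eqref{eq:transferup} give
\begin{align*}
	\mu_{R_0}(N,\lambda) \lesssim H^{-1} + H^{-2} (\log N)^2 + N^{-1},
\end{align*}
and the last term is $O(H^{-1})$.

When $k \geq 1$, the lower bounds in (ii) and (iii) follow from Lemma~\ref{thm:box} for $Q$,
combined with~\eqref{eq:transferdown} if $r \geq 1$. That lemma is applicable because
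$\lambda N^{-r/2} \lesssim N^{k/4}$ and $N$ is large.
When $k = 0$, the lower bound in (iii) is given by
$a(x,y) = N^{-r/2} 1_{[1,N]^r}(x) 1_{y=0}$. The upper bound in (iii) is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $|F_a| \leq (2N+1)^{d/2}$, for $p > 2$ and $\Lambda > 0$ we have
\begin{align}
\label{eq:dyadic}
	\Lambda^{p-2} \mu_R(N,\Lambda)
	\leq \sup_a \int_{|F_a| \geq \Lambda} |F_a|^p \dm
	\lesssim \sum_\lambda \lambda^{p-2} \mu_R(N,\lambda),
\end{align}
where $\lambda$ runs over the numbers $2^i \Lambda \leq (2N+1)^{d/2}$ with $i \geq 0$.
By Proposition~\ref{thm:high}, a term with $\lambda \geq CN^{d/4}$ is $O(\lambda^{p - p_d})$.
These terms sum to $O( N^{\frac{dp}{2} - (d+2)} )$ if $p > p_d$, and to $O(\log N)$ if $p = p_d$.
We also have $|\{ |F_a| \geq \lambda \}| \leq \lambda^{-2} \mu_R(N,\lambda)$.
Together with Lemma~\ref{thm:log}, this proves (iii).

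Let $\Lambda_0 = CN^{r/2} (\log N)^{k/2}$. The range $\Lambda_0 \leq \lambda < CN^{d/4}$ is empty
if $k = 0$. If $k \geq 1$, Theorem~\ref{thm:level}(ii) shows that in this range
\begin{align}
\label{eq:middle}
	\lambda^{p-2} \mu_R(N,\lambda) \asymp \Phi(\lambda),
	\qquad \text{where } \Phi(\lambda) = N^{2r/k} \lambda^{p - p_k}.
\end{align}

We prove (i), in which necessarily $r \geq 1$. Suppose that $k \geq 1$.
Then $p < p_{d-r} < p_k$, so $\Phi$ is a negative power of $\lambda$.
We have $r/2 < \gamma < d/4$, and the definition of $\gamma$ says precisely that
$\Phi(N^\gamma) = N^{\frac{dp}{2} - (d+2)}$.
Summing a geometric series in~\eqref{eq:dyadic} gives~\eqref{eq:trunc} for $\Lambda = CN^\gamma$.
If $\Lambda = o(N^\gamma)$, then also $\lambda = \max(\Lambda,\Lambda_0) = o(N^\gamma)$,
and the supremum in~\eqref{eq:dyadic} is
\begin{align*}
	\gtrsim \Phi(\lambda) = ( N^\gamma/\lambda )^{p_k - p} N^{\frac{dp}{2} - (d+2)}.
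\end{align*}
Hence~\eqref{eq:trunc} fails.
Suppose now that $k = 0$, so that $\gamma = r/2 = d/4$. The upper bound has already been proved.
For $\Lambda \leq cN^{r/2}$, Theorem~\ref{thm:level}(iii) shows that the supremum is
$\gtrsim N^{r(p-2)/2}$. This is too large, since
\begin{align}
\label{eq:exponents}
	\frac{dp}{2} - (d+2) - \frac{r(p-2)}{2} = \frac{d-r}{2} ( p - p_{d-r} ).
\end{align}

It remains to prove (ii). Let $p > p_{d-r}$. The set $\{ |F_a| < \Lambda_0 \}$ contributes
at most $\Lambda_0^{p-2}$. The $O(\log N)$ terms~\eqref{eq:middle} are each
\begin{align*}
	\lesssim \Phi(N^{r/2}) + \Phi(N^{d/4}) = N^{r(p-2)/2} + N^{d(p - p_d)/4}.
\end{align*}
By~\eqref{eq:exponents}, and because $p > p_d$, all of these contributions are smaller than
$N^{\frac{dp}{2} - (d+2)}$ by a power of $N$.
Finally, let $p = p_{d-r}$ and $r \geq 1$. The terms~\eqref{eq:middle}, if there are any,
decrease geometrically, and their sum is
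$O(\Phi(N^{r/2})) = O( N^{\frac{dp}{2} - (d+2)} )$ by~\eqref{eq:exponents}.
\end{proof}

\appendix

\section{Lower bounds}
\label{sec:applower}

We record two standard examples, the second of which goes back to Bourgain~\cite{B93}.

\begin{lemma}
\label{thm:box}
For $0 < \lambda \leq \frac12 N^{d/2}$ we have $\mu_R(N,\lambda) \gtrsim \min(1,\lambda^{-4/d})$.
\end{lemma}

\begin{proof}
Let $N_1 = \lceil (2\lambda)^{2/d} \rceil \leq N$ and $a = N_1^{-d/2} 1_{[1,N_1]^d}$.
Then $|F_a| \geq \frac12 N_1^{d/2} \geq \lambda$ for $|\alpha| \leq cN_1^{-2}$ and
$|\theta| \leq cN_1^{-1}$. Hence $\mu_R(N,\lambda) \gtrsim N_1^{-2}$.
\end{proof}

\begin{lemma}
\label{thm:log}
Let $C > 0$ and $a = N^{-d/2} 1_{[1,N]^d}$. Then
$\int_{|F_a| \geq CN^{d/4}} |F_a|^{p_d} \dm \gtrsim \log N$ for large $N$.
\end{lemma}

\begin{proof}
Let $q \leq N^{1/(d+3)}$ be coprime to $b \det B$, let $w \in \Z^d$, and suppose that
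$|\beta| \leq cN^{-2}$ and $|\zeta| \leq cN^{-1}$.
Cutting $[1,N]^d$ into cubes of side $q$, we find that
$N^{d/2} F_a( \frac{b}{q} + \beta, \frac{w}{q} + \zeta )$ equals
\begin{align*}
	q^{-d} \sum_{n \bmod q} e\Big( \frac{bR(n) + w \cdot n}{q} \Big)
	\sum_{n \in [1,N]^d} e( \beta R(n) + \zeta \cdot n ) + O( qN^{d-1} ).
\end{align*}
By~\eqref{eq:gauss}, we have $|F_a| \gtrsim (N/q)^{d/2}$ on this box, and in particular
$|F_a| \geq CN^{d/4}$. The boxes are disjoint and have measure $\asymp N^{-(d+2)}$,
and there are $\varphi(q) q^d$ of them for each $q$.
The integral is thus $\gtrsim \sum_q \varphi(q) q^{-2} \gtrsim \log N$,
the sum being over $q \leq N^{1/(d+3)}$ coprime to $\det B$.
\end{proof}

\section{A change of variables}
\label{sec:appchange}

\begin{lemma}
\label{thm:change}
Let $R$ and $R'$ be integral forms in $d$ and $d'$ variables. Suppose that $R'(Un) = qR(n)$
for an injective linear map $U : \Z^d \to \Z^{d'}$ and an integer $q \neq 0$.
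Given $a$, define $a'(Un) = a(n)$, and $a' = 0$ off the image of $U$.
Then $F_a$, formed with $R$, has the same distribution as $F_{a'}$, formed with $R'$.
\end{lemma}

\begin{proof}
We have $F_{a'}(\alpha,\theta) = F_a( q\alpha, U^{\mathsf{T}} \theta )$.
The map $(\alpha,\theta) \mapsto (q\alpha, U^{\mathsf{T}} \theta)$ is a continuous surjective
homomorphism of tori, so it carries Haar measure to Haar measure.
\end{proof}

Clearing denominators in a rational equivalence between $R$ and the form $R_0$
of~\eqref{eq:witt}, and in its inverse, we obtain an integer $C_0 \geq 1$ such that
\begin{align}
\label{eq:compare}
	\mu_R(N,\lambda) \leq \mu_{R_0}(C_0 N,\lambda),
	\qquad
	\mu_{R_0}(N,\lambda) \leq \mu_R(C_0 N,\lambda)
\end{align}
for all $N$ and $\lambda$.

\end{document}
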